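\documentclass[aps,prd,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kv}{\bm{\kappa}}

\begin{document}

\title{A Non-Abelian Neutrinophilic 2HDM as a Renormalizable Completion for the Inverse Seesaw Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauging the $U(1)$ of a neutrinophilic Two Higgs Doublet Model gives the inverse seesaw, but requires a nonrenormalizable operator to lift the Majoron and a tiny Majorana Yukawa coupling. We show that both requirements disappear, with no additional multiplet and no global symmetry, if the gauge group is $SU(2)$. The sterile mass matrix is then antisymmetric, neutrinos are massless at tree level, and the dimension five Weinberg operator cannot appear below three loops. We compute the leading mass, a finite two-loop effect of dimension seven. Oscillation data are reproduced with couplings of order $0.1$ and new masses between 1 and 10 TeV. For degenerate sterile neutrinos, the largest light mass equals the sum of the other two.
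\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments require neutrino masses that lie at least six orders of magnitude below all other fermion masses of the Standard Model (SM). The Type-I seesaw~\cite{seesaw} attributes this gap to a very high scale. The inverse seesaw~\cite{iss} instead uses TeV singlets $N$ and $\psi$ with a Dirac mass $M$, and gives
\begin{equation}\label{eq:iss}
m_\nu\simeq\Theta\,\mu\,\Theta^T,\qquad \Theta=m_D(M^T)^{-1},
\end{equation}
where $m_D$ links $\nu$ to $N$ and $\mu$ is a Majorana mass for $\psi$. A completion of this scheme should explain both the texture and the very small ratio $\mu/M$.

Bertuzzo, Machado, Tabrizi and Zukanovich Funchal~\cite{BMTZ} explained the texture by gauging the $U(1)$ of a neutrinophilic Two-Higgs-Doublet Model~\cite{nu2hdm}. Their model has two doublets and a singlet $S$, and it needs a dimension five operator to give mass to a Majoron. Moreover, $\mu=Y^\psi\langle S\rangle$ is small only by choice: $m_D\sim1$~GeV and $M\sim\langle S\rangle\sim1$~TeV call for $Y^\psi\sim5\times10^{-8}$.

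Other completions address these points by adding fields. With a second singlet the theory becomes renormalizable and free of Majorons, and $\mu$ is traded for a small cubic coupling~\cite{BJMZ,DeRomeri}. Further messengers can generate $\mu$ radiatively, at one loop~\cite{Huong,Babu} or at two loops~\cite{Ma09}. A recent three-loop model uses four scalar singlets, extra vector-like fermions and a global $U(1)\times Z_2\times Z_3$, and contains a massless Goldstone boson~\cite{Abada}.

In this work we show that no messengers are needed. We keep three scalar multiplets, as in Ref.~\cite{BMTZ}, and replace $U(1)_X$ by $SU(2)_X$. The most general renormalizable Lagrangian then has no Majoron and one neutrino Yukawa matrix instead of three. Neutrino masses are loop suppressed and calculable even when lepton number is broken by unsuppressed couplings. We know of no earlier completion that achieves this using only the fields needed for the tree level texture and for gauge symmetry breaking.

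Several ingredients are known. The closest field content is that of Fraser, Ma and Zakeri~\cite{FMZ}, which contains all our multiplets. They impose a global $U(1)$, which forbids the interaction we rely on, and obtain $\mu$ at tree level from an extra triplet. Nomura and Okada~\cite{NO} placed $N$ and $\psi$ in one doublet of a hidden $SU(2)\times U(1)$ to obtain a linear or Type-I seesaw. Protecting a Majorana mass by antisymmetry goes back to Voloshin~\cite{Voloshin}, and was recently applied to the inverse seesaw, with extra charged fields, in Ref.~\cite{Babu}.

In Section~\ref{sec:model} we explain why an Abelian group is not enough, construct the model and obtain its neutrino mass matrix. Section~\ref{sec:constraints} collects the constraints. In Section~\ref{sec:results} we solve for the Yukawa couplings in terms of the oscillation parameters, and Section~\ref{sec:conclusion} contains our conclusions. The loop calculation is given in two appendices. All numbers follow from analytic expressions.

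\section{Neutrinophilic Bidoublet + Singlet Model}\label{sec:model}

Consider first a renormalizable $U(1)_X$ theory in which the SM fields, including the Higgs doublet $H$, are neutral. Add a doublet $\Phi$ of charge $q>0$, one singlet $S$, and any set of sterile fermions with nonzero charges. \emph{Such a theory has either a massless Goldstone boson or no Majorana neutrino mass.} There are two cases.
\begin{itemize}
\item If the potential has no term linear in $\Phi^\dagger H$, opposite rephasings of $\Phi$ and of the SM leptons form a global symmetry $U(1)_\Phi$. If $\langle\Phi\rangle=0$, this is an unbroken lepton number. If $S$ does not break $U(1)_X$, a combination of $U(1)_\Phi$ and $U(1)_X$ is an unbroken lepton number. Otherwise three neutral generators are broken, and only two are gauged.
\item If $\Phi^\dagger HS$ or $\Phi^\dagger HS^2$ is present, $q$ is an integer in units of the charge of $S$. Two left-handed sterile fermions can then be paired by a mass or Yukawa term only if their charges add up to $0$ or $\pm1$. Nonzero integers with this property have opposite signs. Assigning to each fermion of integer charge the sign of that charge, and zero to the other sterile fermions and to all scalars, extends lepton number to an unbroken symmetry.
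\end{itemize}

\begin{table}
\begin{tabular}{|c|ccc|}
\hline
 & $SU(2)_L$ & $U(1)_Y$ & $SU(2)_X$\\
\hline\hline
$H$ & $\bf 2$ & $1/2$ & $\bf 1$\\
$\Phi$ & $\bf 2$ & $1/2$ & $\bf 2$\\
$S$ & $\bf 1$ & $0$ & $\bf 2$\\
\hline
$N_i$ \ ($i=1,\dots,4$) & $\bf 1$ & $0$ & $\bf 2$\\
\hline
\end{tabular}
\caption{\label{tab:fields}Scalars and new fermions. The SM fermions are $SU(2)_X$ singlets.}
\end{table}

We therefore turn to $SU(2)_X$, with the fields of Table~\ref{tab:fields}. Using left-handed Weyl spinors and $SU(2)_X$ indices $a,b=1,2$, the complete neutrino Lagrangian is
\begin{equation}\label{eq:L}
-{\cal L}_\nu=Y_{\alpha i}\,(\nu_\alpha\phi^{0a}-e_\alpha\phi^{+a})N_{ai}+\frac12M_{ij}\,\epsilon^{ab}N_{ai}N_{bj}+{\rm h.c.},
\end{equation}
where $\Phi^a=(\phi^{+a},\phi^{0a})^T$ and $\epsilon=i\tau^2$. The field $S$ has no Yukawa coupling. Fermi statistics makes $M$ antisymmetric, so it can be invertible only for an even number of doublets. This is also the condition for the absence of the global $SU(2)$ anomaly~\cite{Witten}. We take four doublets and choose the basis
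\begin{equation}
M=M_1\epsilon\oplus M_2\epsilon,\qquad Y=(Y_1,Y_2),
\end{equation}
with $M_r>0$ and $3\times2$ blocks $Y_r$. It is convenient to define
\begin{equation}\label{eq:Pf}
P_r=Y_rY_r^\dagger,\qquad f_r=\frac{Y_r\,\epsilon\,Y_r^T}{M_r}=-f_r^T,\qquad D={\rm diag}(y_e^2,y_\mu^2,y_\tau^2).
\end{equation}

\subsection{Scalar Potential and Scalar Masses}\label{sec:potential}

Let $\Sigma=\sqrt2\,(\tilde S,S)=w+s+i\pi^A\tau^A$, where $w$ is the vacuum expectation value (vev). The most general renormalizable potential can be written as
\begin{align}
{\cal V}&=U+m^2\sum_a\Big|\Phi^a-\frac{(\Sigma\kv)^a}{m^2}H\Big|^2+V_4,\label{eq:V}\\
U&=\lambda_H\xi_H^2+\lambda_S\xi_S^2+\lambda_{HS}\,\xi_H\xi_S,\nonumber\\
V_4&=\lambda_1(\Phi_a^\dagger\Phi^a)^2+\lambda_2(\Phi_a^\dagger\Phi^b)(\Phi_b^\dagger\Phi^a)+(\lambda_3H^\dagger H+\lambda_5S^\dagger S)\,\Phi_a^\dagger\Phi^a\nonumber\\
&\quad+\lambda_4(\Phi_a^\dagger H)(H^\dagger\Phi^a)+\Phi_a^\dagger(\Sigma\Lambda\Sigma^\dagger)^a{}_b\Phi^b,\nonumber
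\end{align}
with $\xi_H=H^\dagger H-a_H$, $\xi_S=S^\dagger S-a_S$ and constants $a_{H,S}$. The complex two-vector $\kv$ contains the cubic couplings of $\Phi^\dagger H$ to $\tilde S$ and $S$. The traceless Hermitian matrix $\Lambda$ contains the couplings of $\Phi^\dagger\tau^A\Phi$ to the three $SU(2)_X$ triplets quadratic in $S$ and $S^*$.

Besides $U(1)_\Phi$, the kinetic terms have the custodial symmetry $SU(2)_C$ familiar from hidden vector models~\cite{Hambye}, which acts on $\Sigma$ from the right. Only two parameters break these symmetries: $\kv$, a doublet with unit $U(1)_\Phi$ charge, and $\Lambda$, a neutral triplet. We may thus set
\begin{equation}\label{eq:basis}
\kv=(\kappa,0)^T,\qquad\Lambda=\lambda(\cos\vartheta\,\tau^3+\sin\vartheta\,\tau^1),\qquad
{\cal I}\equiv\kv^T\epsilon\Lambda\kv=\kappa^2\lambda\sin\vartheta,
\end{equation}
with $\kappa,\lambda\geq0$. One combination of $U(1)_\Phi$ and $\tau^3$ leaves $\kv$ invariant and acts as lepton number. It is explicitly broken whenever ${\cal I}\neq0$.

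We assume
\begin{equation}\label{eq:stab}
m^2,\lambda_H,\lambda_S>0,\qquad4\lambda_H\lambda_S>\lambda_{HS}^2,\qquad\lambda_{1,2,3,4}\geq0,\qquad\lambda_5\geq2\lambda .
\end{equation}
Since $\Sigma\Lambda\Sigma^\dagger$ has eigenvalues $\pm2\lambda S^\dagger S$, we have ${\cal V}\geq U\geq0$. At fixed $H$ and $S$ the potential is strictly convex in $\Phi$, the $\lambda_1$ and $\lambda_2$ terms being fourth powers of matrix norms. The minimizing $\Phi$ is therefore unique. It is invariant under the $U(1)_{\rm em}$ that fixes $H$, so electromagnetism is unbroken.

We work in the decoupling regime $m^2\gg\kappa^2,\lambda_iw^2$. Eliminating $\Phi$ then changes the Hessian of $U$ with respect to $(\xi_H,\xi_S)$ only by ${\cal O}(\lambda_i\kappa^2w^2/m^4)$. The reduced potential remains convex in the region of small $U$, to which ${\cal V}\geq U$ confines the global minimum. Hence the stationary point with $v=246$~GeV and the chosen $w$, which fixes $a_{H,S}$, is the global tree level minimum. The induced vev~\cite{nu2hdm} of the bidoublet has modulus $v_1/\sqrt2$, where
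\begin{equation}\label{eq:v1}
v_1\simeq\frac{\kappa w}{m^2}\,v .
\end{equation}

Six of the sixteen real scalars are eaten. For $w\gg v$ the other ten are the Higgs boson $h$, the radial mode $s$ and two heavy doublets $\Phi_\pm$, with
\begin{equation}\label{eq:masses}
m_h^2\simeq2\Big(\lambda_H-\frac{\lambda_{HS}^2}{4\lambda_S}\Big)v^2,\qquad
m_s^2\simeq2\lambda_Sw^2,\qquad
m_{\Phi_\pm}^2\simeq m^2+\Big(\frac{\lambda_5}{2}\pm\lambda\Big)w^2 .
\end{equation}
The $h$--$s$ mixing is $\theta_{hs}\simeq\lambda_{HS}v/(2\lambda_Sw)$. There is no light pseudoscalar and, unlike in Ref.~\cite{BMTZ}, no new scalar mass is tied to the electroweak scale.

\subsection{Gauge Lagrangian}

Kinetic mixing with hypercharge is forbidden at the renormalizable level. The three $X$ bosons acquire $m_X^2=g_X^2(w^2+v_1^2)/4$. The one aligned with $\langle\Phi^\dagger\tau^A\Phi\rangle$ mixes with the $Z$ through
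\begin{equation}\label{eq:ZX}
{\cal M}^2_{ZX}=\frac14\begin{pmatrix}g_Z^2v^2&-g_Zg_Xv_1^2\\-g_Zg_Xv_1^2&g_X^2(w^2+v_1^2)\end{pmatrix},\qquad g_Z^2=g^2+g'^2 .
\end{equation}
For $m_X\gg m_Z$ this gives
\begin{equation}\label{eq:rho}
\theta_{ZX}\simeq\frac{g_Zv_1^2}{g_Xw^2},\qquad\rho-1\simeq\frac{v_1^4}{v^2w^2}.
\end{equation}

\subsection{The Neutrino Sector}\label{sec:neutrino}

In any neutral vacuum an $SU(2)_X$ rotation sets $\langle\phi^{02}\rangle=0$. In the basis $(\nu_\alpha,N_{1i},N_{2i})$ the mass matrix is then
\begin{equation}\label{eq:tree}
{\cal M}=\begin{pmatrix}0&m_D&0\\m_D^T&0&M\\0&M^T&0\end{pmatrix},\qquad m_D=\frac{Yv_1}{\sqrt2}.
\end{equation}
This is the inverse seesaw texture with $\mu=0$, in which $\psi$ is the gauge partner of $N$. It has four Dirac fermions and three exactly massless neutrinos, however large ${\cal I}$ may be. Three selection rules, valid to all orders, control the loop corrections.

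\emph{(i) Every contribution to $m_\nu$ contains two $\kv$ vertices and one $\Lambda$ vertex.} A mass operator has the form $(\ell H)^2$ times a function of $H^\dagger H$ and $S^\dagger S$. Its coefficient must be an $SU(2)_C$ singlet with two units of $U(1)_\Phi$ charge. Since $\kv^T\epsilon\kv=0$, the lowest such invariant is ${\cal I}$.

\emph{(ii) The open fermion line contains at least four Yukawa vertices.} Their number is even and nonzero. Gauge vertices are flavor blind, and within block $r$ each mass insertion is proportional to $\epsilon$. A line with just two Yukawa vertices therefore has the flavor structure $\sum_rc_rf_r$, with numerical coefficients $c_r$. This is antisymmetric, whereas a Majorana mass is symmetric.

\emph{(iii) Operators of dimension 5, 7 and 9 need at least three, two and one loop, respectively.} A connected graph with $E$ external legs, $L$ loops and vertices of valence $n_V$ obeys $\sum_V(n_V-2)=E-2+2L$. By (i) and (ii) the sum is at least $2+2+4=8$. Thus $L\geq5-E/2$, and the three cases have $E=4,6,8$.

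For $w\gg m/4\pi$ the dimension seven operator $(\ell H)^2S^\dagger S$ dominates over the Weinberg operator, as usual in such cases~\cite{Bonnet}. The one-loop dimension nine term turns out to require charged lepton Yukawa couplings. We compute both in Appendix~\ref{app:mass}, and find
\begin{equation}\label{eq:main}
m_\nu=C\sum_{s=1}^2\big[K_sf_s+(K_sf_s)^T\big],\qquad
C=\frac{3\lambda\sin\vartheta\;v_1^2}{(16\pi^2)^2},
\end{equation}
\begin{equation}\label{eq:K}
K_s=\sum_{r=1}^2F(x_r,x_s)\,P_r+\beta D,\qquad\beta=\frac{8\pi^2}{3}\frac{w^2}{m^2},\qquad x_r=\frac{M_r^2}{m^2}.
\end{equation}
The function $F$, defined in Eq.~(\ref{eq:F}), is finite and positive. In terms of $Q=\frac{2}{\sqrt3}{\rm Cl}_2(\frac\pi3)\simeq1.17195$, Appendix~\ref{app:loop} gives
\begin{equation}\label{eq:Fvalues}
\begin{aligned}
F(0,0)&=3Q-1-\tfrac{\pi^2}{6}\simeq0.8709,&\qquad F(0,1)&=\tfrac12F(0,0)+2Q-2\simeq0.7794,\\
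F(1,0)&=Q+1-\tfrac{\pi^2}{6}\simeq0.5270,&F(1,1)&=\tfrac12F(1,0)+1-\tfrac23Q\simeq0.4822 .
\end{aligned}
\end{equation}

The loops fill the $\nu\psi$ and $\nu\nu$ entries of Eq.~(\ref{eq:tree}). Since the two-loop term has the form $Y(\cdots)Y^T$, its effect on the light neutrinos is that of Eq.~(\ref{eq:iss}) with
\begin{equation}
\frac{\mu_{\rm eff}}{M}\sim\frac{6F\lambda\sin\vartheta\;Y^2}{(16\pi^2)^2}.
\end{equation}
This ratio is about $10^{-7}$ for $\lambda\sim Y\sim0.1$. The small number that is an input in Ref.~\cite{BMTZ} is thus calculated here.

\section{Theoretical and Experimental Constraints}\label{sec:constraints}

\noindent{\bf Theoretical Constraints:}
\begin{description}
\item[Perturbativity] We keep all new dimensionless couplings below one. The new gauge group is asymptotically free, with $16\pi^2\beta_{g_X}=(-\frac{22}{3}+\frac43+\frac12)g_X^3$.

\item[Vacuum Stability] We impose the sufficient tree level conditions of Eq.~(\ref{eq:stab}).

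\item[Validity of the expansion] Equation~(\ref{eq:main}) is a leading order result. Up to logarithms, the omitted terms have relative size
\begin{equation}\label{eq:small}
\frac{\kappa^2}{m^2},\quad\frac{\{\lambda_i,g^2,g_X^2\}\,w^2}{m^2},\quad\frac{v^2}{m^2},\quad\frac{16\pi^2v_1^2}{m^2},\quad\frac{m^2}{16\pi^2w^2},\quad\frac{y_\tau^2}{Y^2},\quad\|\Theta\|^2,
\end{equation}
or carry an ordinary additional loop factor. We require these parameters to be below $0.1$. We have not computed their coefficients.
\end{description}

\noindent{\bf Experimental Constraints:}
\begin{description}
\item[Electroweak Precision Measurements] The tree level shift in Eq.~(\ref{eq:rho}) must be below about $10^{-3}$. The heavy doublets contribute to the oblique parameters only at ${\cal O}(v^2/m^2)$, and the singlet gives $T\simeq-\frac{3\theta_{hs}^2}{16\pi c_W^2}\ln(m_s^2/m_h^2)$~\cite{PT}.

\item[Higgs, $Z$ and meson decays] With all new states at or above a TeV, the exotic $h$, $Z$, $K$ and $B$ decays that restrict the model of Ref.~\cite{BMTZ} are closed. Higgs couplings change by about $\theta_{hs}^2/2$, and $X$ couples to charged fermions only through $\theta_{ZX}$.

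\item[Light-heavy mixing] Global fits allow diagonal entries of $\Theta\Theta^\dagger$ at the level of $10^{-4}$~\cite{Blennow}.

\item[Lepton flavor violation] Each heavy doublet contributes to $\mu\to e\gamma$ as in the scotogenic model~\cite{Kubo}. Adding the two amplitudes gives
\begin{equation}\label{eq:meg}
{\rm BR}_\Phi=\frac{\alpha_{\rm em}}{192\pi G_F^2m^4}\Big|\sum_r\varphi(x_r)(P_r)_{e\mu}\Big|^2,\qquad
\varphi(x)=\frac{1-6x+3x^2+2x^3-6x^2\ln x}{(1-x)^4},
\end{equation}
with $\varphi(0)=1$ and $\varphi(1)=1/2$. The $W$ loop gives ${\rm BR}_W\simeq\frac{3\alpha_{\rm em}}{8\pi}|(\Theta\Theta^\dagger)_{e\mu}|^2$~\cite{Blennow}. We require $(\sqrt{{\rm BR}_\Phi}+\sqrt{{\rm BR}_W})^2<1.5\times10^{-13}$~\cite{MEG}.

\item[Sum of the neutrino masses] DESI and CMB data give $\sum m_i<0.064$~eV at 95\% C.L. in $\Lambda$CDM, and $\sum m_i<0.163$~eV with evolving dark energy~\cite{DESI}. Including the Lyman-$\alpha$ full shape leads to similar limits~\cite{DESI26}.
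\end{description}

\section{Analysis of our model}\label{sec:results}

Because Eq.~(\ref{eq:main}) is built from antisymmetric matrices, it is not obvious that it can describe the data. The $D$ term alone has the Zee--Wolfenstein form~\cite{Zee}, which is excluded~\cite{He}. We now invert the formula explicitly in two regimes, using $\Delta m^2_{\rm sol}=7.5\times10^{-5}$~eV$^2$ and $\Delta m^2_{\rm atm}=2.5\times10^{-3}$~eV$^2$.

\medskip\noindent\emph{Degenerate sterile neutrinos.} If $M_1=M_2$, or if both masses are negligible compared with $m$, all $F(x_r,x_s)$ take a common value $F$. With $P=YY^\dagger$ and $f=f_1+f_2$, we then have a single Hermitian matrix $K=FP+\beta D$. Write $K=W{\rm diag}(k_i)W^\dagger$, $f=Wf'W^T$ and $m_\nu=Wm'W^T$, with $W$ unitary. Equation~(\ref{eq:main}) becomes
\begin{equation}\label{eq:mprime}
m'_{ij}=C\,(k_i-k_j)\,f'_{ij}.
\end{equation}
A symmetric $3\times3$ matrix with zero diagonal can be made real by rephasing. Its eigenvalues then add up to zero, so that
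\begin{equation}\label{eq:sumrule}
m_{\rm heaviest}=\frac12\sum_im_i .
\end{equation}
This relation is known from the Zee--Wolfenstein matrix and from flavor models~\cite{He,sumrule}. Here it needs no flavor symmetry and leaves the mixing free. It gives $m_i\simeq(28.0,29.3,57.3)$~meV for normal ordering and $(49.2,50.0,0.8)$~meV for inverted ordering. The sums, $0.115$ and $0.100$~eV, are allowed with evolving dark energy but not by the $\Lambda$CDM limit.

For $M_1=M_2$, the sum rule holds at every loop order as long as the fermion line has four Yukawa vertices. Indeed, the only available flavor structures are $Pf$, $Df$ and their transposes. Their coefficients are real, neglecting the CKM phase, because the bosonic Lagrangian conserves CP in the basis of Eq.~(\ref{eq:basis}).

Conversely, \emph{every mass matrix obeying Eq.~(\ref{eq:sumrule}) is obtained, with arbitrary angles and phases.} Let its masses be $m_a$, $m_b$ and $m_c=m_a+m_b$. The matrix with zero diagonal and
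\begin{equation}\label{eq:target}
m'_{12}=m_a,\qquad m'_{13}=m'_{23}=\sqrt{m_bm_c/2}
\end{equation}
has eigenvalues $-m_a,-m_b,m_c$, so the target equals $Wm'W^T$ for some unitary $W$. Choose distinct $k_i$ such that $P=(K-\beta D)/F$ is positive definite, and solve Eq.~(\ref{eq:mprime}) for $f$. Any antisymmetric $3\times3$ matrix is a multiple of $e_1e_2^T-e_2e_1^T$ for some orthonormal triad $e_i$. We can therefore fix $C$ so that
\begin{equation}
M_1P^{-1/2}f\,(P^{-1/2})^T=e_1e_2^T-e_2e_1^T .
\end{equation}
The matrix $Y=P^{1/2}(e_1,e_2,e_3,0)$ then reproduces both $P$ and $f$, and hence $m_\nu$.

\medskip\noindent\emph{Non-degenerate sterile neutrinos.} The sum rule can be evaded when $M_1\neq M_2$. Write $F_{rs}=F(x_r,x_s)$, $R_r=F_{r2}/F_{r1}$ and $\Delta=R_2-R_1$. Equation~(\ref{eq:Fvalues}) gives $\Delta\simeq0.020$ at $(x_1,x_2)=(0,1)$, so by analyticity $\Delta\neq0$ for generic masses. In that case \emph{the two-loop term yields every mass matrix with one massless neutrino.} To see this, take a $3\times2$ matrix $V$ with orthonormal columns, complex $d_r$ and real $p_r$, and set
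\begin{equation}\label{eq:Yr}
Y_r=e^{\frac i2\arg d_r}\,V\Big(\sqrt{|d_r|^2+p_r^2}+p_r\tau^r\Big)^{1/2},\qquad
\frac{d_1}{M_1}=\frac{d_2}{M_2}\,\frac{i\Delta-R_1-R_2}{2}.
\end{equation}
Then $f_s=(d_s/M_s)V\epsilon V^T$. Using $\tau^1\epsilon=-\tau^3$ and $\tau^2\epsilon=i$, we obtain
\begin{equation}\label{eq:hier}
m_\nu=(i-1)\,\frac{C\,d_2\,\Delta}{M_2}\;V\,{\rm diag}\big(F_{21}p_2-F_{11}p_1,\;F_{21}p_2+F_{11}p_1\big)V^T .
\end{equation}
The two masses are set by $p_1$ and $p_2$, and all angles and phases by $V$. A single pair of doublets would give only one of the two terms, and hence equal masses. This is why we use two pairs.

This solution persists under sufficiently small corrections, including the $D$ term. At fixed $d_r$, varying the traceless parts of $V^\dagger P_rV$ spans all complex symmetric $2\times2$ blocks, because their coefficients differ in phase by $\pi/2$. Varying $V$ spans the two entries that connect this block to the massless state. The implicit function theorem then restores these five entries, and the sixth only gives a small mass to the lightest neutrino.

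\medskip\noindent\emph{Two benchmark points.} We illustrate both solutions with maximal misalignment, $\vartheta=\pi/2$, and
\begin{equation}
m=10~{\rm TeV},\qquad w=3~{\rm TeV},\qquad\kappa=2.3~{\rm TeV},\qquad g_X=0.8 .
\end{equation}
We take $\lambda_S=\lambda_5=0.2$, $\lambda_H\simeq0.14$, and all other quartic couplings, including $\lambda$, equal to $0.1$. This gives $v_1\simeq17$~GeV, $C\simeq3.5\times10^{-3}$~GeV$^2$, $m_X\simeq1.2$~TeV and $m_s\simeq1.9$~TeV. The largest parameter in Eq.~(\ref{eq:small}) is $m^2/(16\pi^2w^2)\simeq0.07$. The bosonic constraints are easily met, with
\begin{equation}
\theta_{hs}\simeq0.02,\qquad\theta_{ZX}\simeq3\times10^{-5},\qquad(\rho-1)_{\rm tree}\simeq2\times10^{-7},\qquad T\simeq-2\times10^{-4}.
\end{equation}
In quoting Yukawa couplings we neglect $\beta y_\tau^2\simeq2\times10^{-4}$.

Point A has $M_1=M_2=m$, so that $CF/M_1\simeq168$~eV. If $y_i$ are the singular values of $Y$, Eq.~(\ref{eq:mprime}) reads
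\begin{equation}
m'_{ij}=\frac{CF}{M_1}\,(y_i^2-y_j^2)\,y_iy_j\,\epsilon_{ijk}n_k
\end{equation}
for a unit vector $n$. The choice $y=(0.10,0.15,0.20)$, $n\simeq(-0.33,0.29,-0.90)$ gives $(m'_{12},m'_{13},m'_{23})\simeq(28,29,29)$~meV. This is Eq.~(\ref{eq:target}) for normal ordering.

Point B has $M_1=1$~TeV and $M_2=m$. Approximating $x_1=0.01$ by zero, Eq.~(\ref{eq:hier}) gives the minimal normal spectrum for $d_2=0.25$, $p_1\simeq0.0136$ and $p_2\simeq0.0159$. It satisfies the $\Lambda$CDM limit of Ref.~\cite{DESI}.

Table~\ref{tab:points} summarizes the two points. Its $\mu\to e\gamma$ entries hold for any mixing matrix, since an off-diagonal element of a positive matrix is at most half its largest eigenvalue. The mass scale requires no small coupling at either point, but the flavor pattern is fitted. Point A needs the entries of $m'$ to agree to a few percent, and point B needs $f_1$ and $f_2$ to be aligned and to cancel to about two percent.

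\begin{table}
\begin{tabular}{|l|cc|}
\hline
 & A & B\\
\hline\hline
$(M_1,M_2)$ [TeV] & $(10,10)$ & $(1,10)$\\
Yukawa singular values & $Y$: $0.10,\,0.15,\,0.20$ & \ $Y_1$: $0.11,\,0.20$; \ $Y_2$: $0.48,\,0.52$\\
$m_i$ [meV] & $(28,29,57)$ & $(0,8.7,50)$\\
$\sum m_i$ [eV] & $0.115$ & $0.059$\\
$\|\Theta\|^2$ & $6\times10^{-8}$ & $6\times10^{-6}$\\
${\rm BR}(\mu\to e\gamma)$ & $\lesssim10^{-15}$ & $\lesssim1.3\times10^{-13}$\\
\hline
\end{tabular}
\caption{\label{tab:points}The two benchmark points at leading order.}
\end{table}

\section{Conclusions}\label{sec:conclusion}

With two doublets, one singlet and charged sterile fermions, a gauged $U(1)$ cannot give a renormalizable theory of Majorana neutrinos without a massless scalar. A gauged $SU(2)$ does so with the same number of scalar multiplets. Its antisymmetric invariant enforces the inverse seesaw texture, removes the tree level mass and postpones the Weinberg operator to at least three loops. Our main result, Eq.~(\ref{eq:main}), accounts for the neutrino mass scale with couplings of order $0.1$ and accommodates either ordering with arbitrary mixing.

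The degenerate regime predicts $\sum m_i\simeq0.10$ or $0.115$~eV, and would be excluded if the $\Lambda$CDM limit is confirmed. The non-degenerate regime allows the minimal spectrum and can be probed in $\mu\to e\gamma$. The model has no dark matter candidate and does not address the tuning of the Higgs mass. We have not studied leptogenesis.

\appendix
\section{Some detail on the neutrino mass matrix}\label{app:mass}

We work in Euclidean space at zero external momentum and at order $v^2$, with $h_0=v/\sqrt2$. The graphs that saturate rule (iii) contain only four Yukawa vertices, two $\kv$ vertices and one $\Lambda$ vertex. No gauge boson appears, and $H$, $s$ and $\pi^A$ can be treated as massless.

For the $Y^4$ terms the fermion line is $\nu\to N\to\ell\to N\to\nu$, with the mass insertion on one of the $N$ propagators. We place it on the last one and add the transpose at the end. Label the vertices $1,\dots,4$, and let $p,q,k$ be the successive fermion momenta. The fourth order term in the Yukawa interaction has a minus sign, which cancels against $(-i)^2$ from the first two propagators. The integrand is therefore
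\begin{equation}\label{eq:string}
\sum_{r,s}P_rf_s\,\frac{p\cdot q}{(p^2+M_r^2)\,q^2}\,\frac{M_s^2}{k^2+M_s^2}\,
\Big\langle\phi^{0a}_{(1)}\,\big(\Phi^\dagger_{a(2)}\Phi^b_{(3)}\big)\,\epsilon_{bc}\,\phi^{0c}_{(4)}\Big\rangle .
\end{equation}
Graphs with $p=0$ vanish. Graphs with $q=0$ are external leg corrections to an amplitude that vanishes by rule (ii).

The field $\Phi^\dagger_{(2)}$ is contracted with one of the other three fields, $\Phi_{(j)}$. The remaining two end on $\kv$ vertices, which replace them by $h_0\Sigma\kv/(l^2+m^2)$, with $l$ their momentum. At one loop both $\Sigma$ fields are vevs, so that $q=0$ for $j=1$ and $p=0$ otherwise. There is thus no one-loop $Y^4$ term at this order.

At two loops one pair of $\Sigma$ fields is contracted. The possibilities are as follows.
\begin{enumerate}
\item Both belong to the $\Lambda$ vertex. This gives $\Lambda+\tau^A\Lambda\tau^A=0$.
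\item Both lie on the same line ending in $H$. This only shifts a vev in a one-loop graph, which vanishes for any vev.
\item They join the two lines ending in $H$. This produces a two-point function $\langle\phi^{0a}\phi^{0b}\rangle$, which is symmetric in $a,b$ by Bose symmetry and Lorentz invariance. It is contracted with $\epsilon_{ab}$ and vanishes.
\item The $\Lambda$ vertex lies on the line from $2$ to $j$, and is joined to one $\kv$ vertex.
\end{enumerate}
In the last case the $\Lambda$ vertex is $w(2s\Lambda+i\pi^A[\tau^A,\Lambda])$. It is traceless, which eliminates $j=1$. Since $p\neq0$, the fluctuating $\kv$ vertex must be attached to vertex $1$. The contraction is
\begin{equation}
w\big\langle(2s\Lambda+i\pi^A[\tau^A,\Lambda])(s+i\pi^B\tau^B)\big\rangle\kv
=\frac{w}{p^2}\big(2\Lambda-[\tau^A,\Lambda]\tau^A\big)\kv=\frac{6w}{p^2}\Lambda\kv .
\end{equation}
Including the three $\Phi$ propagators, the sign of the $\Lambda$ vertex and the remaining vev $h_0w\kv/m^2$, the two surviving graphs share the factor
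\begin{equation}
-\frac{6h_0^2w^2}{m^2}\,\frac{1}{p^2(p^2+m^2)(q^2+m^2)[(p-q)^2+m^2]} .
\end{equation}
For $j=3$ we have $k=0$, an $SU(2)_L$ trace equal to $2$, and the structure $(\Lambda\kv)^T\epsilon\kv=-{\cal I}$. For $j=4$ we have $k=q$, no trace, and $\kv^T\epsilon\Lambda\kv={\cal I}$. Using $h_0^2w^2\kappa^2/m^4=v_1^2/2$, their sum is $C\sum_{r,s}F(x_r,x_s)P_rf_s$, where
\begin{equation}\label{eq:F}
F(x,y)=\int\frac{d^4p\,d^4q}{\pi^4}\,
\frac{p\cdot q}{p^2(p^2+x)(p^2+1)\,q^2(q^2+1)\,[(p-q)^2+1]}\Big(2-\frac{y}{q^2+y}\Big).
\end{equation}
By power counting the integral converges in the ultraviolet and in the infrared, also for $x=y=0$. It is positive because $(p-q)^2$ is smaller when $p\cdot q>0$ than after $q\to-q$.

For the charged lepton term, the first $N$ propagator is replaced by $e^c$ and $P_r$ by $D$. The scalar factor in Eq.~(\ref{eq:string}) becomes $H^{+*}(H^+\phi^{0b}-H^0\phi^{+b})\epsilon_{bc}\phi^{0c}$. At one loop $H^{+*}$ is contracted with $\phi^{+b}$, so $q=p$ and $k=0$. Define $G(p)=w(p^2+m^2+w^2\Lambda)^{-1}\kv$. The mixed propagator is $G(p)/p^2$, the vev is $h_0G(0)$, and to first order in $\Lambda$
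\begin{equation}
G(p)^T\epsilon\,G(0)=-\frac{w^4{\cal I}\,p^2}{m^4(p^2+m^2)^2}.
\end{equation}
The graph therefore equals
\begin{equation}
-h_0^2\,Df\int\frac{d^4p}{(2\pi)^4}\frac{G(p)^T\epsilon\,G(0)}{p^4}
=\frac{h_0^2w^4{\cal I}}{16\pi^2m^6}\,Df=C\beta\,Df ,
\end{equation}
with $f=f_1+f_2$. Adding the transposes gives Eq.~(\ref{eq:main}).

\section{Some detail on the loop function}\label{app:loop}

Let $t=p^2$, and let $z$ be the Feynman parameter of the $q$ integral, with $c=z(1-z)$. Define
\begin{align}
J(t)&=\int_0^1dz\,\ln(1+ct),\\
B(t)&=2\int_0^1dz\,z\ln\frac{1+ct}{z+ct}=J(t)+2+\frac1t-\frac{(1+t)^2}{t^2}\ln(1+t).\label{eq:B}
\end{align}
Performing the $q$ integral in Eq.~(\ref{eq:F}) gives
\begin{equation}\label{eq:F1d}
F(x,0)=\int_0^\infty\frac{t\,B(t)\,dt}{(t+x)(t+1)},\qquad
F(x,1)=\frac12F(x,0)+\int_0^\infty\frac{t\,J'(t)\,dt}{(t+x)(t+1)} .
\end{equation}
The constant in Eq.~(\ref{eq:Fvalues}) is $Q=-\int_0^1dz\,\ln z/(1-z+z^2)$. The substitution $t=(1-u)^2/u$ turns $J+2$ into $-\frac{1+u}{1-u}\ln u$. Up to terms that vanish as $t_0\to\infty$,
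\begin{equation}
\int_0^{t_0}\frac{J+2}{1+t}\,dt=-\int_{1/t_0}^1du\,\ln u\,\Big(\frac1u+\frac{3}{1-u+u^2}\Big)=\frac12\ln^2t_0+3Q .
\end{equation}
To the same accuracy,
\begin{equation}\label{eq:elem}
\int_0^{t_0}\frac{\ln(1+t)}{t}\,dt=\frac12\ln^2t_0+\frac{\pi^2}{6},\qquad
\int_0^\infty\Big[\frac{1}{t(1+t)}-\frac{\ln(1+t)}{t^2}\Big]dt=-1 .
\end{equation}
Together these give $F(0,0)$. The other values require
\begin{align}
\int_0^\infty\frac{J'\,dt}{1+t}&=-\int_0^1dz\,\frac{c\ln c}{1-c}=2Q-2,\label{eq:E0}\\
\int_0^\infty\frac{J'\,dt}{(1+t)^2}&=\int_0^1dz\,\Big[\frac{c}{1-c}+\frac{c^2\ln c}{(1-c)^2}\Big]=\frac83Q-3.\label{eq:E1}
\end{align}
Here $\ln c$ may be replaced by $2\ln z$ by symmetry, and the last step follows by parts from
\begin{equation}
\frac{d}{dz}\,\frac{z(1+z)}{1-c}=\frac{3}{(1-c)^2}-\frac{2}{1-c}.
\end{equation}
Finally, Eqs.~(\ref{eq:B}), (\ref{eq:elem}) and (\ref{eq:E0}) give $\int_0^\infty B\,dt/(1+t)^2=2Q-2$. Inserting these integrals in Eq.~(\ref{eq:F1d}) yields Eq.~(\ref{eq:Fvalues}).

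\end{document}
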